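\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Vertices for Hecke algebras]{Vertices of simple modules and Specht modules for Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

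\begin{abstract}
Let $\He$ be the Iwahori--Hecke algebra of a finite Coxeter group over an algebraically closed field of characteristic zero, with arbitrary invertible parameters. We determine the vertex of every simple $\He$-module, and of every indecomposable subquotient of a specialized irreducible representation. The vertex depends only on the block, and it is given by an explicit criterion in terms of Schur elements. This is an analog, valid in all blocks, of Kn\"orr's theorem on blocks of finite groups with abelian defect groups. For the symmetric group at a primitive $l$th root of unity, the vertex in a block of weight $w$ is $(\Sigma_l)^w$. This completes the computation of the vertices of Specht modules begun by Nakano and Xiang. We also prove that, over any field, a Specht module of weight $w$ has complexity at least $w/2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
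The vertex and the support variety are two basic measures of how far a module is from being projective. For a finite group, a theorem of Kn\"orr \cite{Kn} asserts that in a block with an abelian defect group, every simple module has that group as a vertex. For Hecke algebras, vertices are parabolic subgroups. They were introduced by Jones \cite{Jo} and studied by Du \cite{Du} and by Dipper and Du \cite{DD}, who found the vertices of the Young modules.

Less has been known about simple modules and Specht modules, even for the symmetric group over $\C$. In their work on support varieties, Nakano and Xiang \cite[Section 7.5]{NX} bounded the vertex of $S^\lambda$ when the parameter has prime order $l$. Their bounds determine it when $|\lambda|<l^2$, and more generally when the $l^r$-cores of $\lambda$ are small for all $r\geq 2$. Whitley \cite{Wh} computed the vertices of the blocks in type $A$, and those of certain Specht modules. Norton \cite{No} found the vertices of the simple objects in category $\cO$ for the rational Cherednik algebra of type $A$. For their images under the KZ functor this gives an upper bound. One-dimensional modules in arbitrary type were treated by Griffeth and Juteau \cite{GJ}.

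In this paper we solve the problem in characteristic zero, for all finite Coxeter groups and all parameters. We prove that \emph{all simple modules in a block have the same vertex, and every module in the block is projective relative to it}. The indecomposable subquotients of Specht modules, and of their analogs in other types, have this vertex as well. The vertex can be read off from the ordinary character theory of the generic algebra. The proof is uniform and uses no information about decomposition numbers.

\subsection{}
Section 2 fixes notation. In Section 3 we review the transfer and show that it is self-adjoint for a trace form on the Brauer quotient at a parabolic subgroup. Brauer quotients are borrowed from the theory of $G$-algebras (cf. \cite{Th}). Self-adjointness implies our key result, Theorem~\ref{thm:norm}: the relative norm of $1$ from the vertex of an indecomposable module never annihilates that module. The use of relative norms to detect relative projectivity goes back to \cite{Jo,Du}. In \cite[Section 1]{No}, following \cite{GJ}, their nonvanishing is obtained when the restricted module has only scalar endomorphisms. We need no such hypothesis.

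The analog of Kn\"orr's theorem is Theorem~\ref{thm:main}. It is proved in Section 4, along with the criterion in terms of Schur elements and its consequences for principal blocks. In Section 5 we evaluate the criterion for every block of the Hecke algebra of the symmetric group (Theorem~\ref{thm:typeA}).

Section 6 concerns support varieties. For symmetric groups in odd characteristic $p$, the Georgia VIGRE algebra group conjectured that the complexity of $S^\lambda$ equals its weight $w$ unless $\lambda$ is built from $p\times p$ squares (see \cite{He,Lim}). We do not settle this conjecture. We prove the lower bound $w/2$ for every Specht module of every Hecke algebra of type $A$ over any field (Theorem~\ref{thm:complexity}). The proof adapts the method of cohomological exponents due to Browder and Carlson \cite{Bw,Ca}. Some open questions are collected at the end.

\section{Notation and Preliminaries}

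\subsection{}
Let $(W,S)$ be a finite Coxeter system and let $k$ be an algebraically closed field of characteristic zero. Choose $q_s\in k^\times$ for $s\in S$, with $q_s=q_t$ whenever $s$ and $t$ are conjugate. The Hecke algebra $\He$ has basis $\{T_x : x\in W\}$ and relations
\[
T_xT_y=T_{xy}\quad\text{if }\ell(xy)=\ell(x)+\ell(y),\qquad T_s^2=(q_s-1)T_s+q_s .
\]
Let $q_x$ be the product of the $q_s$ along a reduced expression for $x$, and put
\[
T_x^\vee:=q_x^{-1}T_{x^{-1}} .
\]
Each $T_x$ is invertible, and $\He$ is a symmetric algebra with dual bases $\{T_x\}$ and $\{T_x^\vee\}$. Modules over a field are assumed to be finite-dimensional. For a block $\B$ of $\He$, let $\omega_\B:Z(\He)\to k$ be its central character. A central element $z$ acts invertibly on every module in $\B$ if $\omega_\B(z)\neq0$, and nilpotently otherwise.

\subsection{}\label{S:cosets}
A subset $I\subseteq S$ determines a parabolic subgroup $W_I$ and a subalgebra $\He_I$. For $I\subseteq J$, let $X_I^J$ be the set of elements of minimal length in the cosets $xW_I\subseteq W_J$. For any $I,J\subseteq S$, let $D_{J,I}$ be the set of elements of minimal length in the double cosets $W_JdW_I$. Write ${}^dI=dId^{-1}$. We use the following standard facts \cite[Section 2.1]{GP}.
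\begin{itemize}
\item[(C1)] If $x\in X_I^J$ and $s\in J$, then either $sx\in X_I^J$, or $sx=xt$ with $t\in I$.
\item[(C2)] If $I\subseteq J\subseteq K$, then multiplication $X_J^K\times X_I^J\to X_I^K$ is a bijection, and lengths add.
\item[(C3)] $X_I^S$ is the disjoint union of the sets $X^J_{J\cap{}^dI}\,d$ for $d\in D_{J,I}$, and lengths add.
\end{itemize}
Suppose that $d\in D_{J,I}$ and $sd=dt$ with $s\in J$ and $t\in I$. Then lengths add in both products, so
\begin{equation}\label{eq:conj}
T_sT_d=T_dT_t,\qquad T_d^\vee T_s=T_tT_d^\vee .
\end{equation}

A module is \emph{$I$-projective} if it is a direct summand of a module induced from $\He_I$. A \emph{vertex} of an indecomposable module $M$ is a subset $J\subseteq S$ that is minimal subject to $M$ being $J$-projective. We also call $W_J$ a vertex of $M$.

\section{Transfer and Relative Norms}

\subsection{}
Let $M$ be an $\He$-module and set $E=\End_k(M)$. We use the same symbol for an element of $\He$ and its image in $E$. Put $E^I=\End_{\He_I}(M)$.

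\begin{defn}[cf. \cite{Jo}]
For $I\subseteq J$ and $f\in E^I$, the \emph{transfer} of $f$ is
\[
\tr_{I,J}(f):=\sum_{x\in X_I^J}T_xfT_x^\vee .
\]
The \emph{relative norm} attached to $I$ is the element $N_I:=\sum_{x\in X_I^S}T_xT_x^\vee$ of $\He$.
\end{defn}

The following properties are known. We include the short arguments because we allow unequal parameters. Parts (a)--(d) hold over any commutative ring in which the $q_s$ are invertible.

\begin{prop}\label{prop:transfer}
Let $I,J,K\subseteq S$ and $f\in E^I$.
\begin{itemize}
\item[(a)] If $I\subseteq J$, then $\tr_{I,J}$ is a homomorphism of $E^J$-bimodules $E^I\to E^J$. In particular, its image is an ideal of $E^J$.
\item[(b)] $N_I$ is central in $\He$.
\item[(c)] If $I\subseteq J\subseteq K$, then $\tr_{J,K}\circ\tr_{I,J}=\tr_{I,K}$.
\item[(d)] $\tr_{I,S}(f)=\sum_{d\in D_{J,I}}\tr_{J\cap{}^dI,\,J}(T_dfT_d^\vee)$.
\item[(e)] $M$ is $I$-projective if and only if $1\in\tr_{I,S}(E^I)$.
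\end{itemize}
\end{prop}

\begin{proof}
(a) Fix $s\in J$ and group the elements of $X_I^J$ according to (C1). If $sx=xt$ with $t\in I$, then $T_xfT_x^\vee$ commutes with $T_s$ by the computation in \eqref{eq:conj}. The remaining elements come in pairs $\{x,sx\}$ with $\ell(sx)>\ell(x)$. With $g=T_xfT_x^\vee$, such a pair contributes $g+q_s^{-1}T_sgT_s$. Multiplying this by $T_s$ on either side gives
\[
T_sg+gT_s+(1-q_s^{-1})T_sgT_s .
\]
So $\tr_{I,J}(f)\in E^J$. Bilinearity over $E^J$ is clear.

(b) Apply (a) to the regular module with $f=1$.

(c) and (d) follow from (C2) and (C3). In (d), the element $T_dfT_d^\vee$ lies in $E^{J\cap{}^dI}$ by \eqref{eq:conj}.

(e) This is Higman's criterion for the Frobenius extension $\He_I\subseteq\He$, which has dual bases $T_x$ and $T_x^\vee$ for $x\in X_I^S$. See \cite[Theorem 2.34]{Jo} and \cite[Theorem 6.8]{Br}.
\end{proof}

\subsection{Brauer Quotients}
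For $J\subseteq S$, define a finite-dimensional algebra by
\[
E(J):=E^J\Big/\sum_{I\subsetneq J}\tr_{I,J}(E^I).
\]

\begin{lemma}\label{lem:vertex}
Let $M$ be indecomposable with vertex $J$.
\begin{itemize}
\item[(a)] $E(J)\neq0$.
\item[(b)] If $M$ is $I$-projective, then $J\subseteq{}^dI$ for some $d\in W$. In particular, any two vertices of $M$ are conjugate.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that $E(J)=0$. By Proposition~\ref{prop:transfer}(a), (c) and (e),
\[
E^S=\tr_{J,S}(E^J)=\sum_{I\subsetneq J}\tr_{I,S}(E^I).
\]
The ring $E^S$ is local, so one of the ideals on the right contains $1$. This contradicts the minimality of $J$.

(b) Write $1=\tr_{I,S}(f)$ and expand by Proposition~\ref{prop:transfer}(d). By (a), some term has nonzero image in $E(J)$. For this term $J\cap{}^dI=J$.
\end{proof}

For $a\in E^J$, let $\theta_J(a)\in k$ be the trace of left multiplication by $a$ on the vector space $E(J)$. The linear form $\theta_J$ vanishes on all transfers from proper subsets of $J$, and
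\begin{equation}\label{eq:dim}
\theta_J(1)=\dim E(J).
\end{equation}
The transfer is self-adjoint with respect to this form.

\begin{prop}\label{prop:adjoint}
For all $f,g\in E^J$,
\[
\theta_J\bigl(\tr_{J,S}(f)\,g\bigr)=\theta_J\bigl(f\,\tr_{J,S}(g)\bigr).
\]
\end{prop}

\begin{proof}
Let $\Gamma=\{d\in D_{J,J}:{}^dJ=J\}$. This set is closed under inversion. Expand $\tr_{J,S}(f)$ by Proposition~\ref{prop:transfer}(d). The terms with $d\notin\Gamma$ lie in the ideal that defines $E(J)$. Hence
\begin{equation}\label{eq:left}
\theta_J\bigl(\tr_{J,S}(f)\,g\bigr)=\sum_{d\in\Gamma}\theta_J(T_dfT_d^\vee g),
\end{equation}
and in the same way
\begin{equation}\label{eq:right}
\theta_J\bigl(f\,\tr_{J,S}(g)\bigr)=\sum_{d\in\Gamma}\theta_J(fT_dgT_d^\vee).
\end{equation}

Fix $d\in\Gamma$, and let $\gamma$ be the automorphism $a\mapsto T_daT_d^{-1}$ of $E$. Conjugation by $d$ is an automorphism of the Coxeter system $(W_J,J)$, and it preserves the parameters. By \eqref{eq:conj}, we have $\gamma(T_x)=T_{dxd^{-1}}$ and $\gamma(T_x^\vee)=T_{dxd^{-1}}^\vee$ for $x\in W_J$. It follows that for $I\subseteq J$,
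\[
\gamma(E^I)=E^{{}^dI}\qquad\text{and}\qquad\gamma\circ\tr_{I,J}=\tr_{{}^dI,J}\circ\gamma .
\]
So $\gamma$ induces an algebra automorphism of $E(J)$. The trace of the regular representation of an algebra is invariant under automorphisms. Therefore $\theta_J\circ\gamma=\theta_J$ on $E^J$.

Since $q_d=q_{d^{-1}}$, we have $T_d^\vee gT_d=T_{d^{-1}}gT_{d^{-1}}^\vee$, and this element lies in $E^J$. Thus
\[
\theta_J(T_dfT_d^\vee g)=\theta_J\bigl(\gamma(fT_d^\vee gT_d)\bigr)=\theta_J(fT_{d^{-1}}gT_{d^{-1}}^\vee).
\]
So the term of \eqref{eq:left} indexed by $d$ equals the term of \eqref{eq:right} indexed by $d^{-1}$.
\end{proof}

\subsection{Nonvanishing of Norms}
Higman's criterion says that some endomorphism over the vertex has nonzero transfer. In characteristic zero the identity map always does.

\begin{theorem}\label{thm:norm}
Let $M$ be an indecomposable $\He$-module with vertex $J$. Then $N_JM\neq0$.
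\end{theorem}

\begin{proof}
Choose $g\in E^J$ with $\tr_{J,S}(g)=1$. Proposition~\ref{prop:adjoint} with $f=1$, together with \eqref{eq:dim}, gives
\[
\theta_J(N_J\,g)=\theta_J\bigl(\tr_{J,S}(g)\bigr)=\dim E(J).
\]
The right side is a positive integer by Lemma~\ref{lem:vertex}(a), so it is nonzero in $k$. Hence the image of $N_J$ in $E$ is nonzero.
\end{proof}

\section{Vertices and Blocks}

\subsection{}\label{S:scalar}
We first describe the modules to which the main theorem applies.

\begin{defn}
An $\He$-module is \emph{norm-scalar} if $N_I$ acts on it as a scalar for every $I\subseteq S$.
\end{defn}

Let $\cO$ be a discrete valuation ring with residue field $k$ and fraction field $K$. Lift the parameters to $\cO$, and let $\He_\cO$ and $\He_K$ be the resulting Hecke algebras. A \emph{lattice} is a module that is free of finite rank over $\cO$. If $L$ is an $\He_\cO$-lattice and $K\otimes L$ is absolutely simple, we call $k\otimes L$ a \emph{specialized irreducible representation}. Specht modules and dual Specht modules are examples.

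\begin{lemma}\label{lem:scalar}
The following modules are norm-scalar:
\begin{itemize}
\item[(a)] every module $M$ with $\End_\He(M)=k$, and in particular every simple module;
\item[(b)] every subquotient of a specialized irreducible representation.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because $N_I$ is central. For (b), the element $N_I$ is defined and central in $\He_\cO$. It therefore acts on $L$ as a scalar in $\cO$, and it acts on each subquotient of $k\otimes L$ as the residue of that scalar.
\end{proof}

Since $N_S=1$, every block $\B$ has subsets $I$ with $\omega_\B(N_I)\neq0$.

\begin{theorem}\label{thm:main}
Let $\B$ be a block of $\He$, and let $J\subseteq S$ be minimal subject to $\omega_\B(N_J)\neq0$.
\begin{itemize}
\item[(a)] Every module in $\B$ is $J$-projective.
\item[(b)] Every indecomposable norm-scalar module in $\B$ has vertex $J$. This applies to all simple modules in $\B$, and to all indecomposable subquotients of specialized irreducible representations in $\B$.
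\item[(c)] The subset $J$ is unique up to conjugacy.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $M$ lie in $\B$. The ideal $\tr_{J,S}(E^J)$ of $E^S$ contains the image of $N_J$, which is invertible. Now apply Proposition~\ref{prop:transfer}(e).

(b) Let $M$ be such a module. By (a), it has a vertex $I\subseteq J$. The element $N_I$ acts on $M$ as a scalar, which must be $\omega_\B(N_I)$. This scalar is nonzero by Theorem~\ref{thm:norm}. The minimality of $J$ forces $I=J$.

(c) Apply (b) and Lemma~\ref{lem:vertex}(b) to a simple module in $\B$.
\end{proof}

We call $J$, or $W_J$, the \emph{vertex of the block} $\B$.

\begin{cor}
Let $I\subseteq S$. If one simple module in $\B$ is a direct summand of a module induced from $\He_I$, then so is every module in $\B$.
\end{cor}

\begin{proof}
The simple module has a vertex $J\subseteq I$, and $\omega_\B(N_J)\neq0$ by Theorem~\ref{thm:norm}. So every module in $\B$ is $J$-projective, and hence $I$-projective.
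\end{proof}

\begin{remark}
The assumption on the characteristic is needed. Consider the group algebra of $\Sigma_9$ in characteristic $2$. The Specht modules $S^{(6,3)}$ and $S^{(8,1)}$ are simple Young modules in the block with core $(2,1)$. The $2$-adic expansions
\[
(6,3)=(2,1)+2\,(2,1),\qquad(8,1)=(2,1)+2\,(1)+4\,(1)
\]
show that their Young vertices are $(\Sigma_2)^3$ and $\Sigma_4\times\Sigma_2$, respectively.
\end{remark}

\subsection{Schur Elements}
Keep the notation of Section~\ref{S:scalar}, and assume that $\He_K$ and its parabolic subalgebras are split semisimple. Let $\psi$ be the character of a simple $(\He_K)_I$-module $V_\psi$. Its Schur element $c_\psi\in K^\times$ is characterized by
\begin{equation}\label{eq:schur}
\tr_{\emptyset,I}(f)=c_\psi\trace(f)\cdot1\qquad\text{for all }f\in\End_K(V_\psi)
\end{equation}
(see \cite[Section 7.2]{GP}). For an irreducible character $\chi$ of $\He_K$, let $m_{\chi\psi}$ be the multiplicity of $\psi$ in its restriction.

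\begin{prop}\label{prop:schur}
The element $N_I$ acts on $V_\chi$ as the scalar
\[
n_I(\chi):=c_\chi\sum_{\psi}\frac{m_{\chi\psi}}{c_\psi}\in\cO,
\]
where $\psi$ runs over the irreducible characters of $(\He_K)_I$. Consequently, the vertex of the block containing the specializations of $\chi$ is any subset $J$ that is minimal subject to $n_J(\chi)$ being a unit of $\cO$.
\end{prop}

\begin{proof}
Let $e_\psi$ be the central primitive idempotents of $(\He_K)_I$, and put $z=\sum_\psi e_\psi/(c_\psi\psi(1))$. By \eqref{eq:schur}, $\tr_{\emptyset,I}(z)=1$. By transitivity, $N_I=\tr_{\emptyset,S}(z)$. Using \eqref{eq:schur} again, this element acts on $V_\chi$ as $c_\chi\,\chi(z)=n_I(\chi)$. The scalar lies in $\cO$ because $N_I$ preserves a lattice, and its residue is $\omega_\B(N_I)$. The last assertion now follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Principal Blocks}
The \emph{principal block} is the block of the trivial module $T_x\mapsto q_x$.

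\begin{cor}\label{cor:principal}
Suppose that all $q_s$ are equal to a primitive $l$th root of unity $q$, with $l\geq2$. Let $a(I)$ be the number of degrees of $W_I$ that are divisible by $l$. If $J$ is minimal subject to $a(J)=a(S)$, then every simple module in the principal block has vertex $J$.
\end{cor}

\begin{proof}
The element $N_I$ acts on the trivial module as $\sum_{x\in X_I^S}q^{\ell(x)}$. This is the value at $q$ of the quotient of the Poincar\'e polynomials of $W$ and $W_I$. The quotient vanishes at $q$ to order $a(S)-a(I)$. Apply Theorem~\ref{thm:main}.
\end{proof}

For example, in type $B_n$ the vertex is $(\Sigma_l)^{\lfloor n/l\rfloor}$ when $l$ is odd, and has type $B_{m\lfloor n/m\rfloor}$ when $l=2m$. In type $E_8$ it has type $A_6$ for $l=7$, type $E_6$ for $l=9$, and type $E_7$ for $l=14$ and $l=18$. For every other $l\geq2$ dividing a degree of $E_8$, it is the whole group.

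\section{Simple Modules and Specht Modules in Type $A$}

\subsection{}\label{S:typeA}
From now on $k=\C$ and $q$ is a primitive $l$th root of unity, with $l\geq2$. Write $\He_q(d)$ for the Hecke algebra of $\Sigma_d$. We take $\cO=\C[[\eps]]$ and lift $q$ to $v=q+\eps$. Let $\nu$ be the $\eps$-adic valuation, and put $[i]=1+v+\dots+v^{i-1}$. Then $\nu([i])$ is $1$ if $l\mid i$, and is $0$ otherwise.

The irreducible characters $\chi^\lambda$ of $\He_K$ are indexed by the partitions $\lambda$ of $d$, and they restrict to parabolic subalgebras as they do for $\Sigma_d$. Their Schur elements are
\[
c_\lambda=v^{-n(\lambda)}\prod_h[h],\qquad n(\lambda)=\sum_i(i-1)\lambda_i,
\]
where $h$ runs over the hook lengths of $\lambda$ (see \cite[Chapters 9 and 10]{GP}). The number of hook lengths divisible by $l$ is the $l$-weight $\wt_l\lambda$. Hence
\begin{equation}\label{eq:weight}
\nu(c_\lambda)=\wt_l\lambda .
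\end{equation}
The Specht module $S^\lambda$ is the reduction of a lattice $S_\cO^\lambda$ with character $\chi^\lambda$. The blocks of $\He_q(d)$ are labelled by $l$-cores \cite[Corollary 5.38]{Ma}, so each block has a weight.

\subsection{}
For $0\leq w\leq d/l$, let $J_w$ be the set of simple reflections in the Young subgroup $(\Sigma_l)^w$ attached to the composition $(l^w,1^{d-lw})$.

\begin{prop}\label{prop:unit}
Let $\lambda$ be a partition of $d$ of $l$-weight $w$. Then $n_{J_w}(\chi^\lambda)$ is a unit of $\cO$, and $n_I(\chi^\lambda)$ is not a unit for any $I\subsetneq J_w$.
\end{prop}

\begin{proof}
Let $I\subsetneq J_w$. Then $W_I$ has at most $w-1$ factors $\Sigma_l$, and its other factors are smaller symmetric groups. By \eqref{eq:weight}, all its Schur elements have valuation at most $w-1$. Since $\nu(c_\lambda)=w$, we get $\nu(n_I(\chi^\lambda))\geq1$.

Now let $\mu$ be a partition of $l$, and let $\sigma$ be an $l$-cycle. We claim that
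\begin{equation}\label{eq:hook}
[l]!/c_\mu\equiv\chi^\mu(\sigma)\pmod\eps ,
\end{equation}
where the right side is the ordinary character value. If $\mu$ is not a hook, then $c_\mu$ is a unit and both sides are zero modulo $\eps$. If $\mu=(l-j,1^j)$, then
\[
\frac{[l]!}{c_\mu}=v^{j(j+1)/2}\prod_{i=1}^j\frac{1-v^{l-i}}{1-v^i}
\equiv q^{j(j+1)/2}\prod_{i=1}^j\frac{1-q^{-i}}{1-q^i}=(-1)^j .
\]
This proves the claim.

Let $\sigma_w\in(\Sigma_l)^w$ be a product of $w$ disjoint $l$-cycles. Schur elements are multiplicative for direct products, so \eqref{eq:hook} gives
\[
([l]!)^w\sum_\psi\frac{m_{\chi^\lambda\psi}}{c_\psi}\equiv\sum_\psi m_{\chi^\lambda\psi}\,\psi(\sigma_w)=\chi^\lambda(\sigma_w)\pmod\eps .
\]
Every way of removing $w$ rim $l$-hooks from $\lambda$ ends at its $l$-core $\kappa$. All of them carry the same sign in the Murnaghan--Nakayama rule \cite[Section 2.7]{JK}. So $\chi^\lambda(\sigma_w)$ is a nonzero integer multiple of $\chi^\kappa(1)$. Since $c_\lambda/([l]!)^w$ is a unit, so is $n_{J_w}(\chi^\lambda)$.
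\end{proof}

\begin{theorem}\label{thm:typeA}
Let $\B$ be a block of $\He_q(d)$ of weight $w$. Each of the following modules in $\B$ has vertex $(\Sigma_l)^w$:
\begin{itemize}
\item[(a)] every simple module;
\item[(b)] every indecomposable direct summand of a Specht module or a dual Specht module;
\item[(c)] more generally, every indecomposable subquotient of a Specht module or a dual Specht module.
\end{itemize}
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:schur} and \ref{prop:unit}, the vertex of $\B$ is $J_w$. Apply Theorem~\ref{thm:main}(b).
\end{proof}

It was known that the modules in $\B$ are $J_w$-projective \cite{NX,Wh,No}. The new assertion is that no smaller subgroup suffices for any of the modules listed. In particular, the upper bound in \cite[Theorem 7.5.2]{NX} is always attained, whether or not $l$ is prime.

\begin{cor}
Write $\mu=\mu_{[0]}+l\mu_{[1]}$ with $\mu_{[0]}$ an $l$-restricted partition. If the Young module $Y^\mu$ is a subquotient of a Specht module, then $\mu_{[0]}$ is an $l$-core.
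\end{cor}

\begin{proof}
The vertex of $Y^\mu$ is $(\Sigma_l)^{|\mu_{[1]}|}$ by \cite[5.8]{DD}. Its block has weight $\wt_l\mu_{[0]}+|\mu_{[1]}|$. By Theorem~\ref{thm:typeA}(c), $\wt_l\mu_{[0]}=0$.
\end{proof}

\section{Complexity of Specht Modules}

\subsection{}
The \emph{complexity} $c(M)$ of a module is the rate of growth of its minimal projective resolution. For $\He_q(d)$ it equals the dimension of the support variety \cite[Section 5.3]{NX}. We bound it from below by comparing two estimates for the power of $\eps$ that annihilates the stable endomorphism ring of $S_\cO^\lambda$.

Let $A$ be the Hecke algebra of $\Sigma_l$ over $\cO$. Then $R=A^{\otimes w}$ is the parabolic subalgebra of $\He_\cO$ attached to $J_w$. A bar denotes reduction modulo $\eps$. For a Hochschild cohomology class $x$ of the $\cO$-algebra $A$, let $x_i$ be the class of $R$ given by $x$ in the $i$th factor.

\begin{lemma}\label{lem:periodic}
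There is a class $x\in\HH^{2l-2}(A)$ with the following properties.
\begin{itemize}
\item[(a)] For all $\bar R$-modules $M$ and $N$, the space $\Ext^\bullet_{\bar R}(M,N)$ is a finitely generated $\C[x_1,\dots,x_w]$-module.
\item[(b)] $\eps^2x=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Linckelmann and Schroll \cite{LS} constructed an exact sequence of bimodules
\[
0\to A_\#\to C^0\to C^1\to\dots\to C^{l-2}\to A\to0,\qquad C^r=\bigoplus_{|I|=r}A\otimes_{A_I}A,
\]
where $A_\#$ is the regular bimodule twisted by the involution $T_s\mapsto-vT_s^{-1}$. Each $A_I$ that occurs is a proper parabolic subalgebra. Its Schur elements are units, so it is a product of matrix algebras over $\cO$. Hence each $C^r$ is a projective bimodule.

Splicing the sequence with its twist gives a self-extension of $A$ of length $2l-2$ with projective middle terms. Let $x$ be its class. The sequence splits on each side. Tensoring it with an $\bar A$-module $M$ therefore shows that multiplication by $x$ is an isomorphism
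\[
\Ext^i_{\bar A}(M,N)\to\Ext^{i+2l-2}_{\bar A}(M,N)\qquad(i\geq1).
\]
This proves (a) for $w=1$. The K\"unneth theorem gives (a) for simple $\bar R$-modules, and the general case follows by induction on composition length.

(b) For each partition $\mu$ of $l$, choose an idempotent $p_\mu\in\End_\cO(S_\cO^\mu)$ of rank one. Regard it as an element of $K\otimes A$ that acts as zero on the other simple modules. Fourier inversion for symmetric algebras \cite[Section 7.2]{GP} gives
\[
p_\mu=c_\mu^{-1}\sum_{y\in\Sigma_l}\chi^\mu(p_\mu T_y^\vee)\,T_y\in c_\mu^{-1}A .
\]
Since $\nu(c_\mu)\leq1$, the element $a=\sum_\mu\eps^2c_\mu^{-1}p_\mu$ lies in $A$. By \eqref{eq:schur}, $\sum_yT_yaT_y^\vee=\eps^2$. So multiplication by $\eps^2$ on $A$ is the composite of the bimodule maps
\[
A\to A\otimes_\cO A,\quad1\mapsto\sum_yT_y\otimes T_y^\vee,\qquad\text{and}\qquad A\otimes_\cO A\to A,\quad b\otimes b'\mapsto bab' .
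\]
It therefore annihilates $\HH^i(A)$ for all $i>0$.
\end{proof}

\subsection{Exponents of Lattices}
Since $R$ is a symmetric $\cO$-algebra, the stable category of $R$-lattices is triangulated, with shift $\Omega^{-1}$. Reduction modulo $\eps$ is a triangulated functor to the stable category of $\bar R$-modules.

\begin{prop}\label{prop:exponent}
Let $X$ be an $R$-lattice, and let $c$ be the complexity of the $\bar R$-module $\bar X$. Then $\eps^{2c}\cdot1_X$ factors through a projective $R$-module.
\end{prop}

\begin{proof}
We use induction on $c$. If $c=0$, then $\bar X$ is projective, and hence so is $X$.

Suppose that $c>0$. By Lemma~\ref{lem:periodic}(a), the space $G=\Ext^\bullet_{\bar R}(\bar X,\bar R/\rad\bar R)$ is a finitely generated graded $\C[x_1,\dots,x_w]$-module. Its Krull dimension is its rate of growth, which is $c$. Choose a $\C$-linear combination $\zeta$ of the $x_i$ that does not vanish identically on any positive-dimensional component of the support of $G$. The kernel and the cokernel of $\zeta$ on $G$ then have Krull dimension at most $c-1$.

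The class $\zeta\in\HH^{2l-2}(R)$ induces a stable morphism $\zeta_X$. Complete it to a triangle of lattices
\[
Y\xrightarrow{\ f\ }X\xrightarrow{\ \zeta_X\ }\Omega^{-(2l-2)}X\longrightarrow\Omega^{-1}Y .
\]
After reduction modulo $\eps$, the long exact sequence for $\Ext^\bullet_{\bar R}(-,\bar R/\rad\bar R)$ shows that $c(\bar Y)\leq c-1$. By induction, $\eps^{2c-2}f=0$ in the stable category. By Lemma~\ref{lem:periodic}(b), $\eps^2\zeta_X=0$. Hence $\eps^2\cdot1_X=fg$ for some stable morphism $g:X\to Y$. Therefore $\eps^{2c}\cdot1_X=\eps^{2c-2}fg=0$ in the stable category.
\end{proof}

\subsection{A Lower Bound}
We can now pass from $R$ to the whole Hecke algebra, and from $\C$ to an arbitrary field.

\begin{theorem}\label{thm:complexity}
Let $F$ be a field and $u\in F^\times$. Suppose that $l\geq2$ is the least integer with $1+u+\dots+u^{l-1}=0$. For every partition $\lambda$, the Specht module $S_F^\lambda$ of the Hecke algebra over $F$ with parameter $u$ satisfies
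\[
c(S_F^\lambda)\geq\tfrac12\wt_l\lambda .
\]
In particular, a Specht module of weight at least $3$ is never periodic.
\end{theorem}

\begin{proof}
Put $w=\wt_l\lambda$. First let $F=\C$ and $u=q$. Let $c$ be the complexity of the restriction of $S^\lambda$ to $\bar R$. Since $\He_q(d)$ is free over $\bar R$, we have $c\leq c(S^\lambda)$.

The endomorphisms of an $R$-lattice that factor through a projective module are exactly the transfers from $\emptyset$ to $J_w$ (cf. \cite{Br}). By Proposition~\ref{prop:exponent}, there is $f\in\End_\cO(S_\cO^\lambda)$ with $\tr_{\emptyset,J_w}(f)=\eps^{2c}\cdot1$. Apply $\tr_{J_w,S}$ to both sides. By \eqref{eq:schur} and Proposition~\ref{prop:schur},
\[
c_\lambda\trace(f)=\eps^{2c}\,n_{J_w}(\chi^\lambda).
\]
The left side has valuation at least $w$ by \eqref{eq:weight}. The right side has valuation $2c$ by Proposition~\ref{prop:unit}. Hence $2c\geq w$.

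In general, $u$ is a root of the $l$th cyclotomic polynomial, so there is a ring homomorphism $\mathbb{Z}[q]\to F$ with $q\mapsto u$. Specht modules are defined over $\mathbb{Z}[q]$, and complexity is unchanged by field extensions. This settles the case of characteristic zero. Otherwise, let $\cO'$ be the completion of $\mathbb{Z}[q]$ at the kernel of this homomorphism, and let $F_0\subseteq F$ be its residue field. A minimal projective resolution of $S_{\cO'}^\lambda$ reduces to a minimal projective resolution of $S_{F_0}^\lambda$. Over the fraction field of $\cO'$, it becomes a projective resolution whose terms have the same dimensions. Therefore
\[
c(S_F^\lambda)=c(S_{F_0}^\lambda)\geq c(S_\C^\lambda)\geq w/2 .\qedhere
\]
\end{proof}

\begin{remark}
Equality can occur. Let $F=\C$, $l=2$ and $\lambda=(2,2)$, so that $w=2$. Here $\bar R=\C[t_1,t_2]/(t_1^2,t_2^2)$, and $S^\lambda$ restricts to the periodic module $\bar R/(t_1-t_2)$. Since $S^\lambda$ is $J_2$-projective, its complexity is $1$. For symmetric groups in odd characteristic, lower bounds can also be obtained from the power of $p$ dividing $\dim S^\lambda$. The argument above does not depend on such divisibility. It applies equally in characteristic $2$ and for composite $l$.
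\end{remark}

\subsection{Open Questions}
Over $\C$ we now have $w/2\leq c(S^\lambda)\leq w$ for every partition $\lambda$ of weight $w$. It remains to decide, for $l\geq3$, whether $c(S^\lambda)=w$ whenever $\lambda$ is not built from $l\times l$ squares. By the last step in the proof of Theorem~\ref{thm:complexity}, a positive answer would give the open direction of the VIGRE conjecture. One can also ask whether Theorem~\ref{thm:main} holds (i) whenever the characteristic of $k$ does not divide $|W|$, and (ii) for Hecke algebras of complex reflection groups.

\end{document}
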